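\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{Low-energy asymptotics of the Maxwell operator and of\\
Hodge Laplacians in percolation media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Perfectly conducting bars are placed on the edges of $\Z^d$, $d\ge3$,
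independently with probability $p$. We determine the low-energy behaviour of
the integrated density $N(E)$ of non-zero Maxwell modes for every
non-critical $p$, on the lattice and in the continuum. Below the percolation
threshold, $N(E)$ is of order $E^{d/2}$. Above it, $-\ln N(E)$ is of order
$E^{-d/(2d+2)}$, so the Lifshits exponent in three dimensions is $3/8$. By
duality this also settles the problem for the Hodge Laplacian of
$(d-1)$-dimensional plaquette percolation. For plaquettes of dimension
$2\le k\le d-2$ there is no Lifshits tail at any density, and $N(E)$ lies
between two powers of $E$ throughout the subcritical phase.
\end{abstract}

\section{Introduction and summary}

Counting the electromagnetic modes of a cavity with perfectly conducting walls
is one of the oldest problems of spectral theory. Weyl \cite{Wey12} showed that
only the volume matters at high frequencies: per unit volume there are
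asymptotically $E^{3/2}/(3\pi^2)$ modes whose squared frequency is at most $E$.
At low frequencies the geometry of the conductor takes over. A connected
periodic mesh of wires acts like a plasma and has a cut-off frequency
\cite{PHSY96}, while suitably shaped conductors resonate at wavelengths far
beyond their size \cite{PHRS99}.

Much less is known if the conductor is random. Such media have attracted
attention because Anderson localisation of electromagnetic waves in three
dimensions has been found in them, numerically \cite{YSH23} and experimentally
\cite{GYF26}. The mathematical theory of random Maxwell operators in
\cite{FK97,CHT99} concerns a different situation, namely perturbations of a
dielectric near the edges of a spectral gap. Here we ask how many modes a
random conductor has near zero frequency, and what becomes of the cut-off when
the conductor percolates.

This question belongs to a family indexed by a degree $j$. Declare each
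$j$-dimensional cell of $\Z^d$ to be conducting with probability $p$, and
consider the operator $\dd^*\dd$ on those $j$-cochains which vanish on the
conducting cells. Let $N(E)$ be the number of its states in $(0,E]$ per unit
volume. The Maxwell operator is the case $j=1$. On the dual lattice one obtains
the Hodge Laplacian of plaquette percolation \cite{ACCFR83,HT18}, with
plaquettes of dimension $k=d-j$ and density $1-p$.

The two extreme degrees lead to scalar operators and are well understood. For
$j=0$ one has the Laplacian with Bernoulli obstacles, and
$-\ln N(E)\asymp E^{-d/2}$ \cite{Ant95,BK01}. For $j=d-1$ one has the graph
Laplacian of bond percolation, with threshold $p_c$. Then
$-\ln N(E)\asymp E^{-1/2}$ if $1-p<p_c$ \cite{KM06}, and $N(E)\asymp E^{d/2}$
if $1-p>p_c$ \cite{MS07}. Here $\asymp$ means that the ratio stays between two
positive constants as $E\downarrow0$. Extensions to other graphs can be found
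in \cite{AV09,SSV14}. For $1\le j\le d-2$ the heat semigroup does not preserve
positivity and the Cheeger inequality for graphs does not apply. To our
knowledge, the behaviour of $N$ has not been determined in any of these
degrees.

We solve the problem for the Maxwell operator at all non-critical densities.
For $j=1$ and $d\ge3$ we prove that
\begin{equation}\label{summary}
 N(E)\asymp E^{d/2}\quad\text{if } p<p_c,\qquad\qquad
 -\ln N(E)\asymp E^{-d/(2d+2)}\quad\text{if } p>p_c .
\end{equation}
The exponent $d/(2d+2)$ is smaller than both scalar exponents. The reason is
easily explained for $d=3$. An empty cavity of side $R$ has probability
$\exp(-cR^3)$ and resonates at $E\approx R^{-2}$, which would give the exponent
$3/2$. An isolated straight wire of length $R$ has the same resonance and
probability $\exp(-cR)$, which would give $1/2$. However, at the price of an
empty cavity one can prescribe \emph{any} circuit in a cube of side $R$. The
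cube has room for a coil with $R^2$ turns, whose inductance is of order $R^5$,
and for two interlocking combs, whose capacitance is of order $R^3$. Together
they resonate at $E\approx R^{-8}$, and this gives $3/8$. The main work is to
show that no other structure, and no cooperation of many structures, does
better.

The remaining degrees behave differently again. For $2\le j\le d-2$, a cluster
of $n$ plaquettes can have a non-zero eigenvalue which is exponentially small
in $n$, and the Lifshits tail is replaced by a power law. Thus, when $p$ is
close to one, the picture is now complete in all degrees:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|cccc}
 degree & $j=0$ & $j=1$ & $2\le j\le d-2$ & $j=d-1$\\ \hline
 order of $-\ln N(E)$ & $E^{-d/2}$ & $E^{-d/(2d+2)}$ & $|\ln E|$ & $E^{-1/2}$\\
 & \cite{Ant95,BK01} & Theorem~\ref{lif} & Theorem~\ref{power} & \cite{KM06}
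\end{tabular}
\end{center}

Two further works are closely related. Jonckheere and Luck \cite{JL98} discuss
Lifshits tails for the quasi-static resonances of random impedance networks.
That model has a scalar potential and no mutual inductance, so winding a wire
into a coil gains nothing in it. Black, Maxwell and Nayyeri \cite{BMN23}
construct simplicial complexes with an exponentially small spectral gap. We
borrow the idea of repeated doubling from that work and from \cite{New19}, but
we need a realisation inside the lattice, in codimension two and with linearly
many cells.

Section~\ref{defs} introduces the operators and states the results. The
Lifshits tail is proved in Section~\ref{seclif}, the van Hove asymptotics in
Section~\ref{sechove} and the power law in Section~\ref{secpower}.
Section~\ref{seccont} transfers all three from the lattice to the continuum.

\section{Definitions and main results}\label{defs}

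Throughout, $d\ge3$ and $0\le j\le d-1$. Distances in $\Z^d$ refer to the
maximum norm, and $e_1,\dots,e_d$ are the unit vectors. The letters $c$ and $C$
denote positive finite constants which depend only on $d$ and $p$ and may
change from line to line.

A \emph{$j$-cell based at} $x\in\Z^d$ is a set $x+\sum_{i\in I}[0,1]e_i$ with
$|I|=j$. We call $2$-cells \emph{squares}. A \emph{$j$-cochain} is a real
function $A$ on oriented $j$-cells which changes sign with the orientation. We
write $A(x)$ for the vector of its $\binom dj$ values on the cells based at
$x$. For a $1$-cochain, $A(\gamma)$ is its sum along a walk $\gamma$. The
coboundary $\dd$ is defined by $\dd A(\sigma)=A(\partial\sigma)$, and we
identify chains with cochains, so that $\dd^*=\partial$. Every closed cochain
of positive degree on $\Z^d$ is exact, if no decay is required of the
primitive. On $\Z^d$ and on discrete tori we have
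\begin{equation}\label{gaffney}
 \|\dd A\|^2+\|\dd^*A\|^2=\|\nabla A\|^2\le 4d\,\|A\|^2 ,
\end{equation}
where $\|\cdot\|$ is the $\ell^2$-norm and $\nabla$ is the discrete gradient of
the components. We shall also use the Sobolev inequality
\begin{equation}\label{sobolev}
 \|f\|_{\ell^{2d/(d-2)}(\Lambda)}\le C\,\|\nabla f\|_{\ell^2(\Lambda)}
\end{equation}
for functions of mean zero on a cube $\Lambda\subset\Z^d$. Its constant does
not depend on the cube.

Each $j$-cell is declared \emph{conducting} with probability $p\in(0,1)$,
independently of all others. For a cell $\sigma$ put
$\widehat\sigma:=\sigma+[-\frac14,\frac14]^d$. The union of the sets
$\widehat\sigma$ over all conducting cells is the \emph{metal}.

\begin{defn}
(i) Let $\cH$ be the space of square-summable $j$-cochains which vanish on all
conducting cells. The \emph{lattice operator} $H$ is the self-adjoint operator
on $\cH$ with quadratic form $\|\dd A\|^2$.

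(ii) Let $\widehat\cH$ be the space of square-integrable differential $j$-forms
on $\R^d$ which vanish almost everywhere on the metal. The \emph{continuum
operator} $\widehat H$ is the self-adjoint operator on $\widehat\cH$ with
quadratic form $\|\dd A\|^2$ and form domain
$\{A\in\widehat\cH:\dd A\in L^2(\R^d)\}$. Here $\dd$ is the exterior derivative
in the sense of distributions on $\R^d$.
\end{defn}

\begin{defn}
The \emph{integrated density of non-zero states} of $H$ is
\[
 N(E):=\EE\tr\bigl[\chi\,1_{(0,E]}(H)\,\chi\bigr],\qquad E>0,
\]
where $\chi$ restricts to the cells based at the origin and the spectral
projection is extended by zero on $\cH^\perp$. We define $\widehat N$ in the
same way from $\widehat H$, with $\chi$ the indicator function of $[0,1)^d$.
\end{defn}

\begin{rems}\label{dual}
(i) For $d=3$ and $j=1$, the operator $\widehat H$ is
$\operatorname{curl}\operatorname{curl}$ outside the bars, with the condition
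that the tangential electric field vanishes on their surface. Its kernel
consists of static fields and is not counted. Measurability of $\widehat H$
follows because its form is the increasing limit of the forms
$\|\dd A\|^2+t\|1_{\mathrm{metal}}A\|^2$ as $t\to\infty$.

(ii) Put $k:=d-j$. Each $j$-cell has the same midpoint as exactly one $k$-cell
of the dual lattice $(\Z+\frac12)^d$. Call this $k$-cell \emph{open} if the
$j$-cell is not conducting. This defines plaquette percolation with density
$q:=1-p$. Duality turns $\dd$ into $\pm\partial$, so $H$ is unitarily
equivalent to $\partial^*\partial$ on $\ell^2(\text{open $k$-cells})$. This is
the top-degree Hodge Laplacian of the plaquette complex.
\end{rems}

Let $p_c$ be the threshold of bond percolation on $\Z^d$. Our first result
describes the phase in which the bars percolate.

\begin{thm}\label{lif}
Let $j=1$ and $p\in(p_c,1)$. Then, for all sufficiently small $E>0$,
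\begin{equation}\label{lifbounds}
 \exp\bigl(-CE^{-d/(2d+2)}\bigr)\le N(E)\le\exp\bigl(-cE^{-d/(2d+2)}\bigr).
\end{equation}
In particular, $\ln|\ln N(E)|/\ln E\to-d/(2d+2)$ as $E\downarrow0$.
\end{thm}

\begin{rems}
(i) The lower bound holds for every $p\in(0,1)$. Hence no cut-off frequency
survives the removal of a positive fraction of the bars.

(ii) The hypothesis $d\ge3$ enters both bounds. The upper bound uses
\eqref{sobolev}, and the lower bound needs a third direction for the leads of
the coil. In the plane, $j=1$ is the scalar case $j=d-1$.
\end{rems}

If the conductor is sparse, the van Hove behaviour of empty space persists.

\begin{thm}\label{hove}
Suppose that either $j=1$ and $p\in(0,p_c)$, or $2\le j\le d-1$ and
$0<p<(4\e d^2)^{-1}(4d)^{-2d}$. Then, for all sufficiently small $E>0$,
\begin{equation}\label{hovebounds}
 cE^{d/2}\le N(E)\le CE^{d/2}.
\end{equation}
\end{thm}

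\begin{rems}
(i) For $j=d-1$ the bounds \eqref{hovebounds} are known in the whole range
$1-p>p_c$, see \cite[Lemma~4.1]{MS07}. That proof rests on estimates for the
random walk on the infinite cluster.

(ii) For $j=1$, Theorems~\ref{lif} and~\ref{hove} leave open only the case
$p=p_c$.
\end{rems}

For the intermediate degrees we use the language of Remark~\ref{dual}(ii). Two
$m$-cells are \emph{adjacent} if they share an $(m-1)$-dimensional face. The
corresponding connected components of a set of $m$-cells are its
\emph{clusters}. Let $q_c>0$ be the critical density for the existence of an
infinite cluster of open $k$-cells.

\begin{thm}\label{power}
Let $2\le j\le d-2$, $k=d-j$ and $q=1-p$. For every $p\in(0,1)$ and all
$E\in(0,1)$,
\begin{equation}\label{powerlower}
 N(E)\ge cE^{\alpha},\qquad
 \alpha:=\frac{20(k+1)}{\ln4}\,\bigl(|\ln q|+4kd\,|\ln p|\bigr).
\end{equation}
If $q<q_c$, then also $N(E)\le CE^\beta$ for some $\beta>0$. If $4\e kdq<1$,
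one can take $\beta=|\ln(4\e kdq)|/\ln(4d)$.
\end{thm}

\begin{rems}
(i) Both $\alpha$ and $\beta$ are of order $|\ln q|$ as $q\downarrow0$, so the
power really depends on the density. We do not prove that $\ln N(E)/\ln E$
converges. Nor do we prove an upper bound at densities between the ranges of
Theorems~\ref{hove} and~\ref{power}.

(ii) In contrast to graphs, percolation of the plaquettes does not imply
\eqref{hovebounds}. For $k=2$ and $q=10^{-3}$ we have $\alpha<300+0.35\,d$,
hence $N(E)/E^{d/2}\to\infty$ if $d\ge2000$. On the other hand, $q_c\to0$ as
$d\to\infty$, because the squares $[0,1]\times e$, with $e$ an edge of
$\Z^{d-1}$, form a copy of bond percolation on $\Z^{d-1}$.
\end{rems}

Finally, none of these results is a lattice effect.

\begin{thm}\label{cont}
For all $j$, all $p$ and all sufficiently small $E>0$ we have
$N(E/C)\le\widehat N(E)\le N(CE)$. Consequently, Theorems~\ref{lif},
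\ref{hove} and~\ref{power} hold for $\widehat N$ at small $E$ as well.
\end{thm}

\section{Proof of Theorem~\ref{lif}}\label{seclif}

We work in infinite volume and need a min-max principle which disregards the
kernel. Put $P_E:=1_{(0,E]}(H)$ and
\[
 \|A\|_*:=\dist(A,\ker H),\qquad A\in\cH .
\]
The kernel consists of the closed cochains in $\cH$. A random operator or
closed subspace is called \emph{covariant} if it is measurable and covariant
under the translations in $L\Z^d$ for some $L\in\mathbb N$. A covariant
subspace $V$ with orthogonal projection $P_V$ has the dimension per unit volume
\[
 \dim V:=L^{-d}\,\EE\tr[\chi_LP_V\chi_L],
\]
where $\chi_L$ restricts to the cells based in $[0,L)^d$. Thus
$N(E)=\dim\ran P_E$. If $Z$ is a covariant random subset of $L\Z^d$, then
$\dim\ell^2(Z)=L^{-d}\PP(0\in Z)$. The same notation applies to $\widehat H$.
The next lemma is standard in the theory of $L^2$-invariants, compare
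\cite[Chap.~2]{Luc02}.

\begin{lem}\label{minmax}
Let $E>0$ and let $T$ be a bounded covariant operator.
\begin{enumerate}
\item[\upshape(i)] Suppose that $T$ is defined on $\cH$, and that
$\|\dd A\|^2>E\|A\|_*^2$ whenever $TA=0$ and $\|A\|_*\ne0$. Then
$N(E)\le\dim\overline{\ran T}$.
\item[\upshape(ii)] Suppose that $T$ maps a covariant subspace $V$ into the
form domain, and that $\|Tv\|_*\ne0$ and $\|\dd Tv\|^2\le E\|Tv\|_*^2$ for all
$v\in V\setminus\{0\}$. Then $N(E)\ge\dim V$. The same holds for $\widehat H$
and $\widehat N$.
\end{enumerate}
\end{lem}

\begin{proof}
The polar decomposition of a bounded injective covariant map $V\to V'$ yields a
covariant isometry $U\colon V\to V'$. By translation invariance,
$\EE\tr[\chi_LU^*U\chi_L]=\EE\tr[\chi_LUU^*\chi_L]$, and so
$\dim V\le\dim V'$.

For $A\in\ran P_E$ we have $\|A\|_*=\|A\|$ and $\|\dd A\|^2\le E\|A\|^2$. In
case (i), $T$ is therefore injective on $\ran P_E$. If $P_EA=0$ and
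$\|A\|_*\neq0$, then $\|\dd A\|^2>E\|A\|_*^2$. In case (ii), $P_ET$ is
therefore injective on $V$.
\end{proof}

The upper bound in \eqref{lifbounds} comes from a weighted Poincar\'e
inequality together with a large-deviation estimate for its weight.

\begin{lem}\label{weighted}
Let $j=1$ and $p\in(p_c,1)$. There is a covariant family of random variables
$S(\pi)\ge1$, indexed by the squares, such that
$\sup_\pi\EE\,\e^{S(\pi)}<\infty$ and, almost surely,
\begin{equation}\label{poincare}
 \|A\|_*^2\le C_0\sum_\pi S(\pi)^{2+2/d}\,|\dd A(\pi)|^2
 \qquad\text{for all }A\in\cH .
\end{equation}
The constant $C_0$ depends only on $d$ and $p$.
\end{lem}

We first show how the theorem follows.

\begin{proof}[Proof of Theorem~\ref{lif}]
\emph{Upper bound.} Let $s:=(2C_0E)^{-d/(2d+2)}$, and let $TA$ be the
restriction of $\dd A$ to the squares with $S(\pi)>s$. If $TA=0$, then
\eqref{poincare} gives $\|\dd A\|^2\ge2E\|A\|_*^2$. By Lemma~\ref{minmax}(i),
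\[
 N(E)\le\binom d2\sup_\pi\PP\bigl(S(\pi)>s\bigr)\le C\e^{-s}.
\]

\emph{Lower bound.} For a large integer $R$ we build a coil and a capacitor
inside $\Lambda:=[-5R,5R]^d$.

To each index $(r,y)\in\{R+1,\dots,2R\}\times\{1,\dots,R\}^{d-2}$ belongs the
ring
\[
 \bigl\{(x_1,x_2,y)\in\Z^d:\max(|x_1|,|x_2|)=r\bigr\}.
\]
These rings are disjoint. Number them along a nearest-neighbour path which
visits every index once and runs through the layers $y_1=1,\dots,R$ in this
order. The \emph{coil} $\gamma$ is the following self-avoiding path. On an
odd-numbered ring it runs counterclockwise from $(r,1,y)$ all the way round to
$(r,0,y)$. On an even-numbered ring it uses only the edge from $(r,0,y)$ to
$(r,1,y)$. It passes from each ring to the next by a single edge, keeping $x_2$
fixed. We add one edge in direction $e_3$ at either end, so that $\gamma$
starts in the hyperplane $x_3=0$ and ends in the hyperplane $x_3=R+1$.

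The \emph{capacitor} consists of two disjoint connected graphs $Y_0$ and $Y_1$.
The graph $Y_0$ contains all edges of the plate $[-4R,4R]^d\cap\{x_3=0\}$, and
$Y_1$ all edges of the plate $[-4R,4R]^d\cap\{x_3=R+1\}$. For each vertex $x$
of the first plate with $x_1>2R$ we add a pin. If $x_1$ is even, the segment
from $x$ to $x+Re_3$ is added to $Y_0$. If $x_1$ is odd, the segment from
$x+e_3$ to $x+(R+1)e_3$ is added to $Y_1$. The coil meets $Y_0$ only in its
first vertex and $Y_1$ only in its last one. Let $F$ be the set of edges from
$x$ to $x+e_1$ with $x\in[-4R,4R]^d$, $2R<x_1<4R$ and $1\le x_3\le R$. Each of
them joins $Y_0$ to $Y_1$, and $|F|\ge R^d$.

Next we define a trial cochain. Let
$X:=\{R+1,\dots,2R\}\times\{1,\dots,R\}^{d-1}$. Let $A_0$ take the value
$\dist(x,\Z^d\setminus X)$ on the edge from $x$ to $x+e_2$, and the value zero
on edges in all other directions. Then $|\dd A_0|\le1$ and
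$\|\dd A_0\|^2\le2dR^d$. Each edge in the support of $A_0$ lies on a ring. The
coil traverses it in the positive direction if this ring is odd-numbered, and
avoids it otherwise. The odd-numbered indices form one of the two parity
classes. Therefore
\[
 \Phi:=A_0(\gamma)\ge cR^{d+1}.
\]
Let $\varphi=0$ on $Y_0$ and $\varphi=\Phi$ on $Y_1$. Define $\varphi$ on the
coil by summing $A_0$ along it, and put $\varphi=0$ elsewhere. Since $A_0$
vanishes on the edges of $Y_0$ and $Y_1$, the cochain $A:=A_0-\dd\varphi$
vanishes on all edges of $Y:=Y_0\cup\gamma\cup Y_1$. Moreover, it is supported
in $\Lambda$, it satisfies $\dd A=\dd A_0$, and $|A|=\Phi$ on $F$.

Let $L:=11R$. Let $Z$ be the set of those $z\in L\Z^d$ for which the conducting
edges in $z+\Lambda$ are exactly the edges of $z+Y$. For $v\in\ell^2(Z)$ put
$Tv:=\sum_zv(z)A(\cdot-z)\in\cH$. An element of $\ker H$ is the gradient of a
function which is constant on each connected conductor $z+Y$. It therefore
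vanishes on $z+F$ for all $z\in Z$. It follows that
\[
 \|Tv\|_*^2\ge R^d\Phi^2\|v\|^2,\qquad \|\dd Tv\|^2\le2dR^d\|v\|^2 .
\]
Lemma~\ref{minmax}(ii) gives
\[
 N\bigl(CR^{-2d-2}\bigr)\ge L^{-d}\,\PP(0\in Z)\ge L^{-d}\min(p,1-p)^{dL^d}.
\]
We conclude by taking the smallest $R$ with $CR^{-2d-2}\le E$.
\end{proof}

The proof of Lemma~\ref{weighted} uses a deterministic estimate. It says that a
wire of length $n$ has inductance at most of order $n^{1+2/d}$, which is the
order attained by the coil above.

\begin{lem}\label{loop}
Let $\gamma$ be a closed walk through $x$ of length at most $n$ which uses no
edge more than $r$ times. Then every $1$-cochain $A$ satisfies
\[
 |A(\gamma)|^2\le Cr^2n^{1+2/d}\sum_{\pi\subset x+[-n,n]^d}|\dd A(\pi)|^2 .
\]
\end{lem}

\begin{proof}
The walk stays in $\Lambda:=x+[-n,n]^d$. Embed $\Lambda$ in a torus of side
$4n$, and fold the torus onto $\Lambda$ by reflections in the faces of
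$\Lambda$. The pull-back $A'$ of $A$ agrees with $A$ on $\Lambda$, and
$\|\dd A'\|^2\le2^d\sum_{\pi\subset\Lambda}|\dd A(\pi)|^2$. The Hodge
decomposition on the torus reads $A'=\dd\psi+a+A_0$, where $a$ has constant
components, $A_0$ has components of mean zero, and $\dd^*A_0=0$. Since $\gamma$
is closed in $\Lambda$, we have $A(\gamma)=A_0(\gamma)$. H\"older's inequality,
\eqref{sobolev} and \eqref{gaffney} now give
\[
 |A_0(\gamma)|\le rn^{(d+2)/(2d)}\|A_0\|_{\ell^{2d/(d-2)}}
 \le Crn^{(d+2)/(2d)}\|\dd A'\| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{weighted}]
In this proof a cluster is a connected component of the graph formed by $\Z^d$
and the conducting edges, isolated vertices included. We construct a function
$\varphi$ which is constant on clusters, such that every value of
$A-\dd\varphi$ is the sum of $A$ along a short closed walk.

\emph{Step 1: good and bad blocks.} For $\ell\in\mathbb N$ and a \emph{site}
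$z\in\Z^d$ define the block $Q_z:=\ell z+\{0,\dots,\ell-1\}^d$, and let
$Q_z^+$ be the union of the blocks $Q_{z'}$ with $|z'-z|\le2$. Two sites are
\emph{neighbours} if their distance is at most one. Connectedness of sets of
sites always refers to this relation. A cluster, and each of its vertices, is
called \emph{large} if the cluster has diameter at least $\ell$, and
\emph{small} otherwise. A site $z$ is \emph{good} if $Q_z$ contains a large
vertex and the configuration restricted to $Q_z^+$ has at most one cluster of
diameter at least $\ell$. Otherwise it is \emph{bad}.

Goodness of $z$ depends only on the edges in $Q_z^+$. If $z$ is good, then any
two large vertices in the blocks of its neighbours are joined by a conducting
path in $Q_z^+$. In particular, exactly one large cluster $\cC(z)$ meets $Q_z$,
and $\cC(z)=\cC(z')$ for good neighbours $z,z'$.

We use the following consequence of the Grimmett--Marstrand theorem, see
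\cite[Sec.~7.4]{Gri99} or \cite{PP96}. For $p>p_c$ and $\varepsilon>0$, the
probability that the configuration restricted to a cube of side $n$ has two
clusters of diameter at least $\varepsilon n$ tends to zero as $n\to\infty$.
Since a large block meets the infinite cluster with probability close to one,
$\PP(z\text{ is bad})\to0$ as $\ell\to\infty$. Sites in one residue class
modulo $5\Z^d$ are independent. Hence we can fix $\ell$ such that
\begin{equation}\label{peierls}
 \PP(\text{all sites of $B$ are bad})\le\delta^{|B|},\qquad
 \delta:=(2\e^23^d)^{-1},
\end{equation}
for every finite set $B$. At most $(\e3^d)^n$ connected sets of $n$ sites
contain a given site. So, almost surely, all connected components of the set of
bad sites are finite. For such a \emph{bad component} $B$ let $B^+$ be the set
of all neighbours of its sites, and put
\[
 B^\circ:=B^+\setminus B,\qquad U_B:=\bigcup_{z\in B^+}Q_z .
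\]
All sites of $B^\circ$ are good, and $U_B$ is connected by lattice edges.

\emph{Step 2: geometry of a bad component.} We establish three facts. The
first is a boundary-connectivity lemma, for which we follow Tim\'ar
\cite{Tim13}. The second uses the detours of Antal and Pisztora \cite{AP96}.

(a) \emph{For each component $D$ of $\Z^d\setminus B$, the non-empty set
$D\cap B^\circ$ is connected.} Let $z,z'\in D\cap B^\circ$, and let
$J\subset D$ be the component of $z$ in $B^\circ$. If a triangle of
neighbouring sites has one vertex in $B$ and one in $J$, then its third vertex
lies in $B\cup J$. So every triangle has an even number of sides between $B$
and $J$. Triangles generate all cycles modulo two, and the same is therefore
true of every closed path of sites. Now go from $z$ through $B$ to $z'$ and
return through $D$. The first step joins $J$ to $B$, so $z'$ must belong to
$J$. This proves (a). As a consequence, $\cC(z)$ is one and the same cluster
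$\cC_D$ for all $z\in D\cap B^\circ$.

(b) \emph{Two vertices of $U_B$ in the same large cluster are joined by a
self-avoiding conducting path of length at most $(7\ell)^d|B|$.} Take any
conducting path between them. Each of its excursions from $U_B$ starts and ends
in blocks of $D\cap B^\circ$, for a single component $D$. By (a), these two
blocks are linked by a chain of good sites in $B^\circ$. Hence the excursion
can be replaced by a conducting path in $\bigcup_{z\in B^+}Q_z^+$. This set has
at most $(7\ell)^d|B|$ vertices, and erasing loops proves (b).

(c) \emph{Join a bad component $B$ to a large cluster $\cC$ whenever $\cC$
meets $U_B$. The resulting bipartite graph is a forest.} Fix $B$ and define a
map $f$ on large clusters. If $\cC$ meets $U_B$, let $f(\cC):=\cC$. Otherwise
all blocks met by $\cC$ belong to one component $D$ of $\Z^d\setminus B$, and
we let $f(\cC):=\cC_D$. We claim that $f(\cC)=\cC_D$ whenever $\cC$ meets a
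block of $D$. This needs proof only if $\cC$ also meets $U_B$. In that case,
follow a path in $\cC$ from the given block to its first vertex in $U_B$. This
vertex lies in a block of $D\cap B^\circ$, so $\cC=\cC_D$.

For another bad component $B'$, the set $(B')^+$ is connected and disjoint from
$B$. It lies in a single $D$, and so $f$ is constant on the clusters joined to
$B'$. A cycle through $B$ would therefore produce two different clusters which
are joined to $B$ and have the same image under $f$. This is impossible, and
(c) follows.

\emph{Step 3: choice of the gauge.} For each good site $z$ choose a large
vertex $o_z\in Q_z$. For each bad component $B$ choose a large vertex
$o_B\in U_B$, and put $o_z:=o_B$ for $z\in B$. For every large cluster $\cC$
which meets $U_B$, choose a self-avoiding lattice path $\gamma_{B,\cC}$ in
$U_B$ from $o_B$ to $\cC$. It need not be conducting, and we take the trivial
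path if $o_B\in\cC$.

Let $A\in\cH$. Differences can be prescribed freely on the edges of a forest.
By (c), there are numbers $t_B$ and $\varphi(\cC)$ such that
\[
 \varphi(\cC)-t_B=A(\gamma_{B,\cC})
\]
for all these pairs. We regard $\varphi$ as a function on large vertices, and
then $t_B=\varphi(o_B)$. For a small cluster $\cC$, choose a block $Q_z$ which
meets it and a self-avoiding lattice path $\gamma_\cC$ from $o_z$ to $\cC$. We
take this path in $Q_z$ if $z$ is good and in $U_B$ if $z\in B$. Put
$\varphi(\cC):=\varphi(o_z)+A(\gamma_\cC)$. Now $\varphi$ is defined on all of
$\Z^d$ and is constant on clusters. If $A-\dd\varphi$ is square-summable, then
$\dd\varphi\in\ker H$. In any case,
\begin{equation}\label{gauge}
 \|A\|_*\le\|A-\dd\varphi\| .
\end{equation}

\emph{Step 4: short closed walks.} Let $m(z):=1$ for good $z$, and $m(z):=|B|$
for $z\in B$. A \emph{piece of size $m$} is a self-avoiding path of length at
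most $(7\ell)^dm$. Call a walk \emph{neutral} if $A-\dd\varphi$ sums to zero
along it. Conducting paths are neutral, and so are all paths $\gamma_{B,\cC}$
and $\gamma_\cC$. We observe the following.
\begin{itemize}
\item A large vertex in the block of a neighbour of $z$ is joined to $o_z$ by
at most two neutral pieces of size $m(z)$. For good $z$ use a conducting path
in $Q_z^+$. For $z\in B$ use $\gamma_{B,\cC}$ and (b).
\item If $z$ and $z'$ are neighbours, then $o_z$ and $o_{z'}$ are joined by at
most two neutral pieces of size $\max(m(z),m(z'))$. Indeed, $o_z=o_{z'}$ if
both sites are bad, and otherwise the first observation applies.
\item A small vertex $x\in Q_z$ is joined to $o_{z'}$ by at most two neutral
pieces of size $m(z')$, for some neighbour $z'$ of $z$. Use $\gamma_\cC$ and a
path in the cluster $\cC$ of $x$, whose diameter is less than $\ell$.
\end{itemize}
Let $e$ be an edge with endpoints $x\in Q_z$ and $x'\in Q_{z'}$, and let
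$m_e$ be the maximum of $m$ over the sites within distance two of $z$. We can
go from $x$ via $o_z$ and $o_{z'}$ to $x'$ along at most $4+2+4$ neutral pieces
of size $m_e$. Together with $e$ they form a closed walk $\gamma_e$, and
\[
 |(A-\dd\varphi)(e)|=|(A-\dd\varphi)(\gamma_e)|=|A(\gamma_e)| .
\]
The walk has length at most $11(7\ell)^dm_e$ and uses no edge more than eleven
times.

We apply Lemma~\ref{loop} to each $\gamma_e$ and assign $e$ to a site at which
the maximum $m_e$ is attained. At most $C$ edges are assigned to any one site.
Writing $z(\pi)$ for the site whose block contains the base point of $\pi$, we
get
\begin{equation}\label{sumloops}
 \|A-\dd\varphi\|^2\le C\sum_\pi|\dd A(\pi)|^2
 \sum_{z:\ |z-z(\pi)|\le C_1m(z)}m(z)^{1+2/d}
\end{equation}
with an integer $C_1$ depending only on $d$ and $\ell$. Define
\[
 S(\pi):=1+\sum_{B:\ \dist(z(\pi),B)\le C_1|B|}|B| ,
\]
where $B$ runs over the bad components. The good sites contribute at most a
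constant to the inner sum in \eqref{sumloops}. A bad component contributes at
most $|B|^{2+2/d}$, and only if it occurs in $S(\pi)$. So the inner sum is at
most $CS(\pi)^{2+2/d}$, and \eqref{poincare} follows from \eqref{gauge}.

\emph{Step 5: the exponential moment.} Let $\mathcal B$ be the deterministic
family of all finite connected sets $B$ with $\dist(z(\pi),B)\le C_1|B|$. Then
\[
 \e^{S(\pi)-1}\le\prod_{B\in\mathcal B}
 \bigl(1+\e^{|B|}\,1_{\{B\text{ is a bad component}\}}\bigr).
\]
When the product is expanded, only families of disjoint sets contribute, and
\eqref{peierls} applies to their union. Hence
\[
 \EE\,\e^{S(\pi)-1}\le\prod_{B\in\mathcal B}\bigl(1+(\e\delta)^{|B|}\bigr)
 \le\exp\Bigl(\sum_{n\ge1}(2C_1n+1)^d\,2^{-n}\Bigr)<\infty .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{hove}}\label{sechove}

Here all conducting clusters are finite, and we fix the gauge on each of them
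separately. For a finite non-empty set $K$ of $m$-cells, $m\ge1$, let
$\partial_K$ be the boundary map from chains on $K$ to chains on the faces of
these cells. Let $\lambda(K)$ be the smallest non-zero eigenvalue of
$\partial_K^*\partial_K$. We record three standard estimates.

\begin{lem}\label{finite}
\textup{(i)} We have $\lambda(K)\ge(4d)^{-|K|}$.

\textup{(ii)} If $K$ is a connected set of edges, then
$\lambda(K)\ge|K|^{-2}$.

\textup{(iii)} If $m$-cells are retained independently with probability $\rho$,
then the cluster of a given cell has at least $n$ elements with probability at
most $(4\e md\rho)^n$.
\end{lem}

\begin{proof}
(i) The matrix $\partial_K^*\partial_K$ has integer entries, so the product of
its non-zero eigenvalues is a positive integer. Each eigenvalue is at most $4d$
by \eqref{gaffney}.

(ii) Sum an exact $1$-cochain $a$ on $K$ along a spanning tree. This gives a
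primitive which vanishes at the root and is bounded by $|K|^{1/2}\|a\|$ at each
of the at most $|K|$ other vertices.

(iii) A cell is adjacent to at most $4md$ others, so it belongs to at most
$(4\e md)^n$ connected sets of size $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hove}]
Let $K_\sigma$ be the cluster of conducting $j$-cells which contains $\sigma$,
with $K_\sigma=\emptyset$ if $\sigma$ is not conducting. Put
\[
 w(x):=1+\sum_{\sigma\text{ conducting, based at }x}\lambda(K_\sigma)^{-1}.
\]
We use only that
\begin{equation}\label{moments}
 \PP(|K_\sigma|\ge n)\le C\e^{-cn}\qquad\text{and}\qquad\EE\,w(0)^{2d}<\infty .
\end{equation}
For $j=1$ and $p<p_c$, the first bound is \cite[Thm.~6.75]{Gri99}, and the
second then follows from Lemma~\ref{finite}(ii). For $j\ge2$, both follow from
Lemma~\ref{finite}(i),~(iii) and the assumption on $p$.

For a $j$-cochain $A$ define
\[
 \cG A:=A-\dd\sum_K(\partial_K^*)^+(A|_K).
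\]
The sum runs over the conducting clusters, and $(\partial_K^*)^+$ is the
Moore--Penrose inverse, whose norm is $\lambda(K)^{-1/2}$. Different clusters
have no $(j-1)$-dimensional face in common. Hence $(\cG A)|_K$ is the component
of $A|_K$ orthogonal to the space $\ran\partial_K^*$ of exact cochains on $K$.
Moreover,
\begin{equation}\label{Gbound}
 \dd\,\cG A=\dd A,\qquad\|\cG A\|^2\le C\sum_xw(x)|A(x)|^2 .
\end{equation}

\emph{Upper bound.} Given $A\in\cH$, let $A_0$ be its component orthogonal to
all closed square-summable cochains on $\Z^d$. Then $\dd A_0=\dd A$ and
$\dd^*A_0=0$, so $\|\nabla A_0\|=\|\dd A\|$. On every cluster, $A_0$ agrees
with the exact cochain $A_0-A$. Thus $\cG A_0$ vanishes on all conducting
cells. If $\cG A_0$ is square-summable, then $A-\cG A_0\in\ker H$. By
\eqref{Gbound} we have in any case
\begin{equation}\label{coulomb}
 \|A\|_*^2\le C\sum_xw(x)|A_0(x)|^2 .
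\end{equation}

Tile $\Z^d$ by cubes $\Lambda$ of side $L$. With $g:=w^{d/2}$, call $\Lambda$
\emph{regular} if $\sum_{x\in\Lambda}g(x)\le2L^d\,\EE g(0)$. Let $g_n(x)$ be
the product of $g(x)$ and the indicator of the event that $|K_\sigma|\le n$ for
all $\sigma$ based at $x$. It depends only on cells within distance $n+2$ of
$x$. By \eqref{moments} and H\"older's inequality, $g_n(x)\to g(x)$
exponentially fast in $L^2(\PP)$. So the covariances of $g$ are summable, and
Chebyshev's inequality gives
\[
 \PP(\Lambda\text{ is not regular})\le CL^{-d}.
\]

Let $TA$ list the sum of $A_0(x)$ over each regular cube, and all values
$A_0(x)$ in the other cubes. Then $\dim\overline{\ran T}\le CL^{-d}$. If
$TA=0$, then \eqref{coulomb}, H\"older's inequality and \eqref{sobolev} yield
\[
 \|A\|_*^2\le C\sum_{\Lambda\text{ regular}}\|w\|_{\ell^{d/2}(\Lambda)}
 \|\nabla A_0\|_{\ell^2(\Lambda)}^2\le C_2L^2\|\dd A\|^2 ,
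\]
with $C_2$ independent of $L$. We choose $L:=\lfloor(2C_2E)^{-1/2}\rfloor$.
Lemma~\ref{minmax}(i) then gives $N(E)\le CE^{d/2}$.

\emph{Lower bound.} Fix a smooth $(j+1)$-form $u$ with compact support in
$(\frac13,\frac23)^d$ and non-zero codifferential. Let $u_L$ be the cochain
with components $u_L(x):=u(x/L)$, and now put $A_0:=L\,\dd^*u_L$. This cochain
is orthogonal to every closed cochain. For large $L$ it satisfies
\[
 \|A_0\|^2\ge cL^d,\qquad\sup|\nabla A_0|\le C/L .
\]
Consider the event that $|K_\sigma|\le L/4$ for all $\sigma\in\supp A_0$ and
$\sum_{\sigma\in\supp A_0}|K_\sigma|^3\le C_3L^d$. By \eqref{moments} and
Markov's inequality, it has probability at least $\frac12$ for a suitable
constant $C_3$ and all large $L$.

On this event, let $r$ be the restriction of $\cG A_0$ to the conducting cells,
and put $A:=\cG A_0-r\in\cH$. On a cluster $K$, the cochain $A_0$ differs
pointwise by at most $C|K|/L$ from a cochain with constant components, and the
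latter is exact. So $\|r|_K\|^2\le C|K|^3/L^2$. Only clusters which meet
$\supp A_0$ contribute, whence $\|r\|^2\le CL^{d-2}$. For large $L$ we obtain
\[
 \|\dd A\|^2=\|\dd A_0-\dd r\|^2\le CL^{d-2},\qquad
 \langle A,A_0\rangle=\|A_0\|^2-\langle r,A_0\rangle\ge\tfrac12\|A_0\|^2 ,
\]
and $A$, $\dd A$ and $A_0$ are supported in $(0,L)^d$.

Let $Z$ be the set of those $z\in L\Z^d$ for which the translate of this event
by $z$ occurs, and let $A^z$ and $A_0^z$ be the corresponding cochains. For
$v\in\ell^2(Z)$ put $Tv:=\sum_zv(z)A^z$. For fixed $L$ there are only finitely
many possibilities for $A$, so $T$ is bounded. The cochain $\sum_zv(z)A_0^z$ is
orthogonal to $\ker H$. Taking its scalar product with $Tv$, we find
\[
 \|Tv\|_*\ge\tfrac12\|A_0\|\,\|v\|,\qquad\text{while}\qquad
 \|\dd Tv\|^2\le CL^{d-2}\|v\|^2 .
\]
Lemma~\ref{minmax}(ii) gives $N(CL^{-2})\ge\frac12L^{-d}$ for all large $L$,
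which is the lower bound in \eqref{hovebounds}.
\end{proof}

\section{Proof of Theorem~\ref{power}}\label{secpower}

We work on the dual lattice and identify it with $\Z^d$. By
Remark~\ref{dual}(ii), $H$ is the direct sum of the operators
$\partial_K^*\partial_K$ over the clusters $K$ of open $k$-cells. The lower
bound is caused by the following sets.

\begin{lem}\label{amplifier}
Let $2\le k\le d-2$. For every $n\ge1$ there is a connected set $G$ of at most
$20(k+1)n$ cells of dimension $k$ in $\Z^d$ such that
$\lambda(G)\le2k\,4^{-n}$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{power}]
Take $G$ from Lemma~\ref{amplifier} with $n:=\lceil\log_4(2k/E)\rceil$. It is a
cluster if its cells are open and the at most $4kd|G|$ other cells adjacent to
it are not. Each translate of $G$ which is a cluster carries an eigenvector
with eigenvalue in $(0,E]$, and these eigenvectors have disjoint supports.
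Therefore
\[
 N(E)\ge\PP(G\text{ is a cluster})\ge\bigl(qp^{4kd}\bigr)^{20(k+1)n}
 =4^{-\alpha n}\ge\bigl(E/(8k)\bigr)^\alpha .
\]

If $q<q_c$, all clusters are finite. Let $K_\sigma$ now denote the open cluster
of $\sigma$. By Lemma~\ref{finite}(i),
\[
 N(E)\le\sum_{\sigma\text{ based at }0}
 \PP\bigl(|K_\sigma|\ge|\ln E|/\ln(4d)\bigr).
\]
The open cells form a subcritical Bernoulli site percolation on a
quasi-transitive graph. For such a process the cluster size has an exponential
tail \cite{AV08}, and so $N(E)\le CE^\beta$. For $4\e kdq<1$,
Lemma~\ref{finite}(iii) gives the stated value of $\beta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{amplifier}]
\emph{Step 1: a doubling circuit in $\Z^3$.} We regard the third coordinate as
height. In $\Z^2$ let
\[
 v_1=(0,0),\quad v_2=(1,0),\quad v_3=(1,1),\quad v_4=(0,1),
\]
and let $\Gamma$ be the path $v_1,(0,-1),(1,-1),(2,-1),(2,0),(2,1),v_3$. It
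avoids $v_2$ and $v_4$. Write $u(v)$ for the edge directed from $(v,0)$ to
$(v,1)$. The \emph{walls} above and below an edge of $\Z^2$ are its products
with $[0,1]$ and with $[-1,0]$.

Stage $0$ has ten \emph{marked edges}: the seven edges $u(v)$ with
$v\in\Gamma$, and the edges $v_1\to v_2$, $v_3\to v_4$ and $v_3\to v_2$ at
height zero. It also has ten squares: the six walls above $\Gamma$, the walls
above $v_1v_2$ and $v_3v_4$, the floor $v_1v_2v_3v_4$ at height zero, and the
wall below $v_2v_3$. Stage $t$ is the translate of stage $0$ by $t(1,0,-1)$,
and $f_t$ is the corresponding translate of $u(v_1)$. Let $P$ be the set of
squares of the stages $0,\dots,n-1$. Let $F$ consist of the marked edges of
these stages and of $f_n$.

Let $a$ be a $1$-cochain supported on $F$. We solve the equations
$\dd a(\pi)=0$ for the squares of stage $t$, in the coordinates of that stage.
The only edges of $F$ at height one come from the preceding stage. They lie
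over the quadrant $\{x_1\le0,\ x_2\ge0\}$, so none of them is a side of a
square of stage $t$. The ten equations therefore read as follows.
\begin{itemize}
\item The walls above $\Gamma$ give $a(u(v))=a(f_t)$ for all $v\in\Gamma$.
\item The walls above $v_1v_2$ and $v_3v_4$ give
$a(v_1\to v_2)=a(v_3\to v_4)=a(f_t)$, because $u(v_2)$ and $u(v_4)$ are not in
$F$.
\item The floor gives $a(v_3\to v_2)=2a(f_t)$, because $v_4v_1$ is not in $F$.
\item The wall below $v_2v_3$ gives $a(f_{t+1})=a(v_3\to v_2)$. Its two other
sides are the translates of $u(v_4)$ and $v_1v_4$ by $(1,0,-1)$, which are not
in $F$.
\end{itemize}
Thus, for each value of $a(f_0)$, there is exactly one cochain supported on $F$
with $\dd a=0$ on $P$, and it satisfies
\begin{equation}\label{doubling}
 a(f_n)=2^na(f_0).
\end{equation}

Let $M$ consist of $f_0$ and of all sides of squares in $P$ which are not in
$F$. Then $|P|=10n$ and $|M|\le40n$. Consider a cochain on the sides of the
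squares in $P$ which vanishes on $M$ and on $\partial\pi$ for all $\pi\in P$.
By \eqref{doubling} it vanishes on $f_n$. By linear duality there are real
chains $s$ on $P$ and $m$ on $M$ with
\begin{equation}\label{filling}
 f_n=\partial s+m .
\end{equation}
From now on $a$ is the solution with $a(f_0)=1$.

\emph{Step 2: passage to $k$-cells.} Let $I:=[0,1]^{k-1}$. In
$\Z^{k-1}\times\Z^3\subset\Z^d$ consider the set of $k$-cells
\[
 G':=\{I\times e:e\in M\}\cup
 \{\tau\times\pi:\tau\text{ a facet of }I,\ \pi\in P\}.
\]
It has at most $40n+20(k-1)n=20(k+1)n$ elements. By \eqref{filling},
\[
 \partial(I\times s)=\partial I\times s\pm I\times(f_n-m).
\]
Applying $\partial$ once more, we see that $z:=\partial(I\times f_n)$ is the
boundary of a chain on $G'$. Let $y$ be the chain of least norm on $G'$ with
$\partial y=z$. Then $y\perp\ker\partial_{G'}$ and $\|\partial y\|^2=2k$.

Fix a facet $\tau_0$ of $I$. Define a $(k-1)$-cochain $b$ by
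$b(\tau_0\times e):=a(e)$ for the edges $e$ of $\Z^3$, and by $b:=0$ on all
other cells. Then
\[
 \dd b(I\times e)=\pm a(e),\qquad
 \dd b(\tau\times\pi)=\pm1_{\{\tau=\tau_0\}}\,\dd a(\pi).
\]
So $\dd b$ vanishes on all cells of $G'$ except $I\times f_0$, where it equals
$\pm1$. Consequently
\[
 2^n=|\dd b(I\times f_n)|=|b(z)|=|\dd b(y)|\le\|y\| .
\]
This gives $\lambda(G')\le\|\partial y\|^2/\|y\|^2\le2k\,4^{-n}$. Finally, let
$G$ be a cluster of $G'$ with $\lambda(G)=\lambda(G')$.
\end{proof}

\section{Proof of Theorem~\ref{cont}}\label{seccont}

We follow the argument of Gromov and Shubin \cite{GS91} for the homotopy
invariance of spectral density functions. What has to be supplied is a homotopy
equivalence which respects the metal.

\begin{lem}\label{homotopy}
There are non-random, bounded, $\Z^d$-covariant operators $J$ from $L^2$-forms
to $\ell^2$-cochains, $W$ from $\ell^2$-cochains to $L^2$-forms, and $h$ on
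$L^2$-forms, with the following properties. The operators $J$ and $W$ preserve
the degree, and $h$ lowers it by one. For all cochains $a\in\ell^2$ and all
forms $A$ with $A,\dd A\in L^2$,
\begin{equation}\label{chain}
 \dd JA=J\dd A,\qquad\dd Wa=W\dd a,\qquad JWa=a,\qquad
 A-WJA=\dd hA+h\,\dd A .
\end{equation}
Moreover, let $\sigma$ be any cell. If an $L^2$-form $A$ vanishes on
$\widehat\sigma$, then so does $hA$, and $JA$ vanishes on $\sigma$ and all its
faces. If $a$ vanishes on $\sigma$ and all its faces, then $Wa$ vanishes on
$\widehat\sigma$.
\end{lem}

\begin{proof}
We start in one dimension and put $I_n:=[n-\frac14,n+\frac14]$. For a function
$f$ on $\R$, let $Jf(n)$ be its mean over $I_n$. For a function $u$ on $\Z$,
let $Wu$ be the continuous function which equals $u(n)$ on $I_n$ and is affine
in the gaps. Every $1$-form is $\dd f$ with a primitive $f$, and every
$1$-cochain is $\dd u$. We set
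\[
 J\dd f:=\dd Jf,\qquad W\dd u:=\dd Wu,\qquad h\,\dd f:=f-WJf ,
\]
and $h:=0$ on functions. These expressions do not depend on the choice of the
primitive. They define bounded operators of finite range, and \eqref{chain}
holds by construction.

If $\sigma$ is a vertex or an edge of $\Z$, then the values of $hA$ on
$\widehat\sigma$, and those of $JA$ on $\sigma$ and its faces, depend only on
the restriction of $A$ to $\widehat\sigma$. Likewise, $Wa$ on $\widehat\sigma$
depends only on the values of $a$ on $\sigma$ and its faces.

In $d$ dimensions we take $J^{\otimes d}$, $W^{\otimes d}$ and
\[
 \sum_{i=1}^d(WJ)^{\otimes(i-1)}\otimes h\otimes1^{\otimes(d-i)},
\]
with the usual sign rule for graded tensor products. The identities
\eqref{chain} hold on products of smooth compactly supported forms, the last
one by telescoping. Such products span a dense subspace for the graph norm of
$\dd$, and $\dd$ is closed, so the identities hold in general. The support
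properties carry over because $\sigma$ and $\widehat\sigma$ are products of
their one-dimensional factors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cont}]
By Lemma~\ref{homotopy}, $J$ and $W$ map the form domains of $\widehat H$ and
$H$ into each other, and they do the same with the kernels. Hence they are
bounded for the seminorms $\|\cdot\|_*$.

Let $a\in\ran1_{(0,E]}(H)$. Then $\|a\|=\|JWa\|_*\le C\|Wa\|_*$ and
$\|\dd Wa\|^2\le CE\|a\|^2$. Lemma~\ref{minmax}(ii), applied to $\widehat H$
with $T=W$, gives $N(E)\le\widehat N(CE)$.

Conversely, let $A\in\ran1_{(0,E]}(\widehat H)$. The forms $A$ and $\dd A$
vanish on the metal, and so do $WJA$ and $h\,\dd A$. By \eqref{chain}, the form
$A-WJA-h\,\dd A$ is closed. It therefore belongs to $\ker\widehat H$, and
\[
 \|A\|=\|A\|_*\le\|WJA\|_*+\|h\,\dd A\|\le C\|JA\|_*+CE^{1/2}\|A\| .
\]
For small $E$ this implies $\|A\|\le C\|JA\|_*$. Since also
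$\|\dd JA\|^2\le CE\|A\|^2$, Lemma~\ref{minmax}(ii) with $T=J$ gives
$\widehat N(E)\le N(CE)$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ACCFR83} M.~Aizenman, J.\,T.~Chayes, L.~Chayes, J.~Fr\"ohlich,
L.~Russo, On a sharp transition from area law to perimeter law in a system of
random surfaces, Commun. Math. Phys. 92 (1983) 19--69.

\bibitem{Ant95} P.~Antal, Enlargement of obstacles for the simple random walk,
Ann. Probab. 23 (1995) 1061--1101.

\bibitem{AP96} P.~Antal, A.~Pisztora, On the chemical distance for
supercritical Bernoulli percolation, Ann. Probab. 24 (1996) 1036--1048.

\bibitem{AV08} T.~Antunovi\'c, I.~Veseli\'c, Sharpness of the phase transition
and exponential decay of the subcritical cluster size for percolation on
quasi-transitive graphs, J. Stat. Phys. 130 (2008) 983--1009.

\bibitem{AV09} T.~Antunovi\'c, I.~Veseli\'c, Equality of Lifshitz and van Hove
exponents on amenable Cayley graphs, J. Math. Pures Appl. 92 (2009) 342--362.

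\bibitem{BK01} M.~Biskup, W.~K\"onig, Long-time tails in the parabolic Anderson
model with bounded potential, Ann. Probab. 29 (2001) 636--682.

\bibitem{BMN23} M.~Black, W.~Maxwell, A.~Nayyeri, An incremental
span-program-based algorithm and the fine print of quantum topological data
analysis, arXiv:2307.07073.

\bibitem{CHT99} J.\,M.~Combes, P.\,D.~Hislop, A.~Tip, Band edge localization
and the density of states for acoustic and electromagnetic waves in random
media, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 70 (1999) 381--428.

\bibitem{FK97} A.~Figotin, A.~Klein, Localization of classical waves II:
Electromagnetic waves, Commun. Math. Phys. 184 (1997) 411--441.

\bibitem{GYF26} A.~Go\"icoechea, A.~Yamilov, C.~Ferise, S.\,E.~Skipetrov,
H.~Cao, M.~Davy, Experimental observation of three-dimensional Anderson
localization of electromagnetic waves, arXiv:2606.04897.

\bibitem{Gri99} G.~Grimmett, Percolation, 2nd ed., Springer, Berlin, 1999.

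\bibitem{GS91} M.~Gromov, M.\,A.~Shubin, Von Neumann spectra near zero, Geom.
Funct. Anal. 1 (1991) 375--404.

\bibitem{HT18} Y.~Hiraoka, K.~Tsunoda, Limit theorems for random cubical
homology, Discrete Comput. Geom. 60 (2018) 665--687.

\bibitem{JL98} T.~Jonckheere, J.\,M.~Luck, Dielectric resonances of binary
random networks, J. Phys. A 31 (1998) 3687--3717.

\bibitem{KM06} W.~Kirsch, P.~M\"uller, Spectral properties of the Laplacian on
bond-percolation graphs, Math. Z. 252 (2006) 899--916.

\bibitem{Luc02} W.~L\"uck, $L^2$-Invariants: Theory and Applications to
Geometry and $K$-Theory, Springer, Berlin, 2002.

\bibitem{MS07} P.~M\"uller, P.~Stollmann, Spectral asymptotics of the Laplacian
on supercritical bond-percolation graphs, J. Funct. Anal. 252 (2007) 233--246.

\bibitem{New19} A.~Newman, Small simplicial complexes with prescribed torsion
in homology, Discrete Comput. Geom. 62 (2019) 433--460.

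\bibitem{PHRS99} J.\,B.~Pendry, A.\,J.~Holden, D.\,J.~Robbins, W.\,J.~Stewart,
Magnetism from conductors and enhanced nonlinear phenomena, IEEE Trans.
Microwave Theory Tech. 47 (1999) 2075--2084.

\bibitem{PHSY96} J.\,B.~Pendry, A.\,J.~Holden, W.\,J.~Stewart, I.~Youngs,
Extremely low frequency plasmons in metallic mesostructures, Phys. Rev. Lett.
76 (1996) 4773--4776.

\bibitem{PP96} M.\,D.~Penrose, A.~Pisztora, Large deviations for discrete and
continuous percolation, Adv. Appl. Probab. 28 (1996) 29--52.

\bibitem{SSV14} R.~Samavat, P.~Stollmann, I.~Veseli\'c, Lifshitz asymptotics
for percolation Hamiltonians, Bull. London Math. Soc. 46 (2014) 1113--1125.

\bibitem{Tim13} \'A.~Tim\'ar, Boundary-connectivity via graph theory, Proc.
Amer. Math. Soc. 141 (2013) 475--480.

\bibitem{Wey12} H.~Weyl, \"Uber das Spektrum der Hohlraumstrahlung, J. Reine
Angew. Math. 141 (1912) 163--181.

\bibitem{YSH23} A.~Yamilov, S.\,E.~Skipetrov, T.\,W.~Hughes, M.~Minkov, Z.~Yu,
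H.~Cao, Anderson localization of electromagnetic waves in three dimensions,
Nature Phys. 19 (2023) 1308--1313.

\end{thebibliography}

\end{document}
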